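# THREE-FLUID UNIVERSE SCENARIOS SOLVABLE IN CLOSED FORM

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study FRW universes driven by three decoupled components with constant equations of state, counting curvature and the cosmological constant as components. For arbitrary real equations of state and arbitrary non-zero densities, we determine all models whose scale factor is an elementary, or even a Liouvillian, function of cosmic time. When one component is a cosmological constant, we also determine all models whose time is an elementary function of the scale factor. This settles, in every dimension, the case of a fluid together with both curvature and a cosmological constant, which Chebyshev's theorem does not reach. Without a cosmological constant, we solve the second problem up to an explicitly delimited set of exceptions.

## 1 Introduction

The Universe contains several kinds of matter, and its history is a sequence of transitions between the epochs they dominate. Exact solutions describing these transitions have been collected for decades [1, 2]. A basic question is which mixtures admit a solution in closed form.

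Following Chavanis [3], Mihu [4] studied the flat universe with dust and radiation, whose scale factor obeys a cubic equation. With a cosmological constant added, the cosmic time was expressed in [4] through elliptic integrals of the first and third kind, and the cases were sorted by the discriminant of a quartic. Elliptic solutions that include curvature are given in [5, 6]. Such formulas concern particular fluids, and they do not decide whether something simpler exists, since an elliptic or hyperelliptic integral can be elementary at special parameter values.

For two components the answer is known. Chen, Gibbons, Li and Yang [7] obtained it from Chebyshev's theorem [8]: for rational exponents, $\int x^{A-1}(1+x^n)^B\,dx$ is elementary if and only if one of $B$, $A/n$, $A/n+B$ is an integer. This covers one fluid with either curvature or a cosmological constant. With three components the binomial becomes a trinomial and the theorem no longer applies. Individual models beyond its reach are treated in [2, 9], but we know of no classification. Masser and Zannier [10] proved finiteness theorems for the elementary members of one-parameter families of algebraic integrals, but these theorems do not identify the members.

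Here we give a classification for three components. The solvable cases reduce to integrals on rational curves, and several of them are classical [1, 2]. The new content is the proof that there are no others, whatever the genus and even for irrational equations of state.

We use Liouville's theorem [11] and a theorem of Srinivasan [12]. The period condition in Lemma 1 is familiar from the theory of extremal polynomials [13]. The sign count in Lemma 3 is akin to the one used for cyclic feedback systems [14].

## 2 Model Dynamics with Three Fluid Sources

A decoupled fluid with $p=w\rho$ has $\rho\propto a^{-\gamma}$, where $\gamma=3(1+w)$, or $\gamma=D(1+w)$ in $D$ space dimensions. The cosmological constant and the curvature act as components with $\gamma=0$ and $\gamma=2$. We therefore consider the non-static solutions of

$$H^2=c_0a^{-\gamma_0}+c_1a^{-\gamma_1}+c_2a^{-\gamma_2},\qquad t(a)=\int\frac{da}{aH},\tag{1}$$

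with real $\gamma_0<\gamma_1<\gamma_2$ and non-zero real $c_i$ of either sign.

The substitution $a\to1/a$ reverses the signs of the exponents, so **we assume $\gamma_0+\gamma_2\ge0$**. This is automatic without phantom matter. The *type* of the model is the triple $(\gamma_0,\gamma_1,\gamma_2)$ up to a positive factor.

A function is *elementary* if it is built from its variable and complex constants by finitely many algebraic operations, exponentials and logarithms. It is *Liouvillian* if indefinite integrations are allowed as well.

We call the model *commensurable* if $(\gamma_1-\gamma_0)/(\gamma_2-\gamma_0)$ is rational. In that case

$$(\gamma_0,\gamma_1,\gamma_2)=\delta\,(2r,\ 2r+m,\ 2r+n),$$

with $\delta>0$, coprime integers $0<m<n$, and real $r\ge-n/4$. Put

$$k=n-m,\qquad U=\frac{(-c_1)^n}{c_0^{\,k}c_2^{\,m}},\qquad U_*=\frac{n^n}{m^mk^k}.$$

A *critical* model is a commensurable one with $U=U_*$. We write $P_l$ for the Legendre polynomials.

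**Theorem 1 (scale factor).** *The function $a(t)$ is Liouvillian if and only if one of the following holds:*

*i. the type is $(0,1,2)$;*

*ii. the type is $(2l,2l+1,2l+2)$ with an integer $l\ge2$, and $P_l\big(c_1/(2\sqrt{c_0c_2})\big)=0$;*

*iii. the model is critical, of type $(-1,0,1)$, $(-1,0,2)$, $(-1,1,2)$, $(-2,-1,2)$ or $(-2,1,2)$.*

*In all these cases $a(t)$ is elementary.*

**Theorem 2 (cosmic time, with a cosmological constant).** *Let one exponent be zero. Then $t(a)$ is elementary if and only if the type is $(0,1,2)$, or the model is critical and of type*

$$(0,1,3),\quad(0,2,3),\quad(0,1,4),\quad(0,3,4),\quad(-1,0,1)\quad\text{or}\quad(-1,0,2).$$

**Theorem 3 (cosmic time, without a cosmological constant).** *Let no exponent be zero, and let the model be non-critical. If $t(a)$ is elementary, then the model is commensurable and $r$ is a positive integer. For $n=2$ this is also sufficient. For $n\ge3$ it is further necessary that $U$ be algebraic and that one of the following hold:*

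*(a) $r=lm$ for an integer $l$ with $1\le l\le n/(2k)$;*

*(b) $n\le4$, $r>mn$, and $U$ belongs to a finite set, described in Section 3.*

### 2.1 The reduced differential

In a commensurable model, let $x$ be a suitable complex multiple of $a^{-\delta}$. Then $dt$ is a constant multiple of

$$\omega=\frac{dx}{x^{r+1}\sqrt{T}},\qquad T(x)=1-ux^m+x^n,\tag{2}$$

where $u$ is any chosen $n$-th root of $U$.

The equations $T=T'=0$ give $ux^m=n/k$ and $x^n=m/k$. So $T$ has a multiple root exactly in the critical case. There we choose $u>0$. The only multiple root is then $x_0=(m/k)^{1/n}$, it is double with $x_0^2T''(x_0)=mn$, and $T\ge0$ on the positive axis.

For rational $r$, the form $\omega$ lives on the compact Riemann surface $Y$ of $z=x^r\sqrt T$. Its local behaviour is as follows.

- It is regular over $\infty$ and over the simple roots of $T$.
- Over $0$ it is regular if $r<0$, has simple poles with residues $\pm1$ if $r=0$, and has higher poles if $r>0$. A non-zero residue there requires $r\in\mathbb Z$.
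- In the critical case it has simple poles over $x_0$, with residues $\pm x_0^{-r}\sqrt{2/(mn)}$ for the various determinations of $x_0^{-r}$.

Liouville's theorem [11] states that if an element $f$ of a differential field $K$ with constants $\mathbb C$ has an elementary primitive, then

$$f=F'+\sum_i b_i\,G_i'/G_i,\qquad F,G_i\in K,\quad b_i\in\mathbb C.\tag{3}$$

The $b_i$ may be taken linearly independent over $\mathbb Q$.

**Lemma 1.** *Let a meromorphic differential on $Y$ have an elementary primitive. If it has no residues, it is exact. If all its residues are real, the real part $h$ of its primitive is single-valued.*

*Proof.* The residue at a point is $\sum b_i\operatorname{ord}G_i$. Rewrite (3) so that some of the $b_i$ form a basis of the $\mathbb Q$-span of the residues. The $G_i$ attached to the remaining $b_i$ then have no zeros or poles, so they are constant. If there are no residues, only $dF$ is left. If the residues are real, $h=\operatorname{Re}F+\sum b_i\log|G_i|$ up to a constant. ∎

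A non-zero holomorphic differential is not exact. Hence **a non-critical model with rational $r<0$ has non-elementary $t(a)$**.

When $2r\in\mathbb Z$, the involution $z\to-z$ reverses the sign of $\omega$. We then normalize $h$ to be odd, so that it vanishes at each branch point where $\omega$ is regular.

### 2.2 Incommensurable exponents

**Lemma 2.** *If the model is not commensurable, $t(a)$ is not elementary.*

*Proof.* Let $\Gamma$ be the group generated by the $\gamma_i$, and let $R$ be the span of the functions $a^j$, $j\in\Gamma$. This is a Laurent polynomial ring, and the exponents of $\Phi=H^2$ form a non-degenerate triangle in $\Gamma\otimes\mathbb R$.

Up to a monomial, $\Phi=c_0+c_1X_1+c_2X_2$ with independent monomials $X_1,X_2$. So $\Phi$ is square-free and $R[H]$ is integrally closed. Suppose that (3) holds for $f=1/H$ in the fraction field $K$ of $R[H]$, with $'=a\,d/da$.

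*Step 1: $F\in R[H]$, and the $G_i$ are units of $R[H]$.* No prime $g\in R$ divides $g'$. Otherwise, comparing Newton polytopes shows that $g'/g$ is constant, so $g$ is a monomial.

Let $v$ be a valuation of $K$ over $g$, with ramification index $\varepsilon\in\{1,2\}$. A uniformizer $\pi$, namely $g$ or $H$, has $v(\pi')=1-\varepsilon$. Derivatives of $v$-integral elements have valuation at least $1-\varepsilon$, and $v(1/H)=1-\varepsilon$.

If $v(F)<0$, then $v(F')<-\varepsilon$, and no other term of (3) can cancel this. So $v(F)\ge0$. The terms of order $-\varepsilon$ then give $\sum b_iv(G_i)=0$, whence all $v(G_i)=0$.

*Step 2: every unit $A+BH$ has $B=0$.* Its norm $A^2-B^2\Phi$ is a monomial $M$. Choose linear forms with $\ell_0+\ell_1+\ell_2=0$, each attaining its maximum over the triangle along a different edge.

The $\ell_i$-leading part of $\Phi$ is a binomial, hence not a square. So if $B\neq0$, the leading parts of $A^2$ and $B^2\Phi$ cannot cancel, and $\deg_{\ell_i}(B^2\Phi)\le\deg_{\ell_i}M$. Summing over $i$ gives a positive number on the left and zero on the right, which is impossible.

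*Step 3.* The part of (3) that is odd in $H$ now reads $1/H=(QH)'$ with $Q=\sum q_ja^j\in R$. That is,

$$\sum_{i,j}c_i\,(j-\gamma_i/2)\,q_j\,a^{j-\gamma_i}=1.$$

Let $\Gamma_0$ be the lattice generated by the differences of the $\gamma_i$. We may discard the terms of $Q$ outside the coset $\gamma_0+\Gamma_0$.

For each $i$, take a generic linear form that is maximal on the triangle at $-\gamma_i$, and let $j_i$ maximize it among the exponents of $Q$. Each exponent $j_i-\gamma_i$ occurs exactly once in the double sum, so these three exponents are distinct. At least two of them are non-zero, and for those $j_i=\gamma_i/2$. Thus $(\gamma_i-\gamma_{i'})/2\in\Gamma_0$ for some $i\ne i'$. This is false, because $\gamma_i-\gamma_{i'}$ belongs to a basis of $\Gamma_0$. ∎

From now on the model is commensurable.

## 3 The Model without a Cosmological Constant

Lemma 3 and Proposition 4 hold for all $r\geq -n/4$, and will be used again in Section 5. Let $\mathcal S=\{im+jn:\ i,j\in\mathbb Z_{\ge0}\}$.

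**Lemma 3.** *Let $u\ne0$ be complex. Let $q_N=0$ for $N<0$, let $q_0\ne0$, and suppose*

$$q_N=u\,\alpha_Nq_{N-m}-\beta_Nq_{N-n}\qquad(1\le N\le L),\qquad\alpha_N,\beta_N>0.$$

*Then $q_N=0$ for $N\notin\mathcal S$, and:*

*(a) $q_N\ne0$ for every $N\in\mathcal S$ with $N<mn$ and $N\le L$;*

*(b) if $L\ge mn-1$, at most one of $q_{L-n+1},\dots,q_L$ vanishes, and none does unless $(-1)^mu^n<0$.*

*Proof.* The first assertion follows by induction. Put $f(i,j)=u^{-i}(-1)^jq_{im+jn}/q_0$ and $\mu=(-1)^mu^{-n}$. For $N=im+jn\ge1$,

$$f(i,j)=\alpha_Nf(i-1,j)+\beta_Nf(i,j-1),\qquad f(i+n,j-m)=\mu f(i,j).$$

Every integer is uniquely $im+jn$ with $0\le i<n$, and it lies in $\mathcal S$ exactly when $j\ge0$. Hence $f(i,-1)=0$ for $0\le i<n$, and $f(-1,j)=0$ for $j<m$. By induction, $f(i,j)>0$ when $0\le i<n$, $j\ge0$ and $im+jn<mn$. This proves (a).

For $i\in\mathbb Z$ let $V(i)=f(i,j)$, where $j$ is fixed by $L-n<im+jn\le L$. Then $V(i+n)=\mu V(i)$. At $L=mn-1$, the values $V(0),\dots,V(n-1)$ are positive. Increasing $L$ by one replaces $V(i)$ by $\alpha V(i-1)+\beta V(i)$, with $\alpha,\beta>0$, for $i$ in a single class modulo $n$.

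- *Suppose $\mu$ is not a negative real number.* After conjugation if necessary, $\vartheta=\arg\mu\in[0,\pi)$. Initially $V$ has no zeros and has a non-decreasing argument that gains $\vartheta$ per period. Each new entry lies in the cone spanned by $V(i-1)$ and $V(i)$, whose angle is less than $\pi$. So this property persists.

- *Suppose $\mu<0$.* We claim that some $n-1$ consecutive entries $V(c+1),\dots,V(c+n-1)$ are always positive. This block can be spoiled only by an update at $c+1$ with $V(c)<0$. But then $V(c+n)>0$, so $V(c+2),\dots,V(c+n)$ is a positive block that the update leaves unchanged.

This proves (b). ∎

For $Q=\sum q_Nx^N$ we have $d\big(x^{-r}Q\sqrt T\big)=(\mathcal LQ)\,\omega$, where

$$\mathcal LQ=\sum_N\Big[(N-r)q_N-u\big(N-r-\tfrac m2\big)q_{N-m}+\big(N-r-\tfrac n2\big)q_{N-n}\Big]x^N.\tag{4}$$

**Proposition 4.** *The form $\omega$ has a primitive $x^{-r}g(x)$ with $g$ algebraic if and only if $n=2$, $r$ is a positive integer, and $P_r(u/2)=0$.*

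*Proof.* Suppose such a primitive exists. The model is non-critical, since otherwise there would be a logarithm at $x_0$. The algebraic function $g/\sqrt T$ solves the linear equation $\mathcal LQ=1$, and so does the mean $Q$ of its conjugates. This rational function has no poles in $\mathbb C\setminus\{0\}$, because primitives of $\omega$ are finite there.

Let $N_-$ and $N_+$ be the extreme exponents of $Q$. The coefficients of $x^{N_-}$ and $x^{N_++n}$ in (4) are

$$(N_--r)\,q_{N_-}\qquad\text{and}\qquad(N_++\tfrac n2-r)\,q_{N_+}.$$

If $N_+\ne r-n/2$, then $N_+=-n$, and so $r=N_-\le-n$. This contradicts $r\ge-n/4$. Hence $N_+=r-n/2$, and then $N_-=0$.

Put $p_M=q_{N_+-M}$. Reading (4) downwards gives

$$p_M=u\,\frac{M-k/2}{M}\,p_{M-k}-\frac{M-n/2}{M}\,p_{M-n},\qquad1\le M\le L:=N_++n-1.$$

Each fraction is positive whenever the index of the term it multiplies is non-negative. So Lemma 3 applies with $k$ in place of $m$.

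We have $p_{N_+}\ne0$ and $p_{N_++1}=\dots=p_L=0$. Thus $N_++k$ lies in the semigroup generated by $k$ and $n$, while $p_{N_++k}=0$. Part (a) gives $L\ge N_++k\ge kn$. Part (b) then gives $n-1\le1$.

So $n=2$, and $r=N_++1$ is a positive integer. The residues of $\omega$ over $0$ are $\pm P_r(u/2)$, by the generating function $(1-ux+x^2)^{-1/2}=\sum P_l(u/2)x^l$. They must vanish.

Conversely, if they vanish then $u\neq\pm2$, and $\omega$ is a residue-free form on a rational curve. It is therefore exact. ∎

**Corollary 5.** *If $t(a)$ is elementary, then $r$ is rational.*

*Proof.* For irrational $r$, the function $W=x^{-r}$ is transcendental over $\mathbb C(x,\sqrt T)$. The derivation $\partial=W\,\partial/\partial W$ commutes with $d/dx$ and fixes $\omega/dx$. Applying it to (3) shows that $E=\partial F+\sum b_i\,\partial G_i/G_i$ is a primitive of $\omega$.

The difference $\partial E-E$ is constant. After adding a constant to $E$ we have $\partial E=E$, so $E=Wg$ with $g$ algebraic. This contradicts Proposition 4. ∎

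*Proof of Theorem 3.* By Section 2 and Corollary 5, $r$ is rational and positive. If $r\notin\mathbb Z$, then $\omega$ has no residues, and Lemma 1 contradicts Proposition 4. So $r$ is a positive integer. For $n=2$ the curve $Y$ is rational, which gives sufficiency.

Let $n\ge3$. The residues are $\pm\rho(u)$, where the polynomial $\rho(u)$ is the coefficient of $x^r$ in $T^{-1/2}$. By Lemma 1 and Proposition 4, $\rho(u)\ne0$. Therefore $r\in\mathcal S$.

By (3), $\omega-dF$ has at most simple poles. Taking the odd part, we may assume $F=x^{-r}Q\sqrt T$ with $Q$ rational. Then $F$ has poles only over $0$, of order at most $r$. So $Q$ is a polynomial of degree at most $r-n/2$, and $\mathcal LQ=1+O(x^r)$.

By (4), the coefficients of $Q$ satisfy Lemma 3 with

$$L=r-1,\qquad q_0=-\frac1r,\qquad\alpha_N=\frac{r+m/2-N}{r-N},\qquad\beta_N=\frac{r+n/2-N}{r-N}.$$

They vanish at every integer of the open interval $J=(r-n/2,\ r)$.

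**i. $r>mn$.** By Lemma 3(b), $J$ contains at most one integer, so $n\le4$. Moreover, $u$ is a root of the polynomial $q_{r-1}(u)$ generated by this recurrence. That polynomial is not identically zero, again by Lemma 3(b). This is case (b).

**ii. $r\le mn$.** By Lemma 3(a), $J$ contains no element of $\mathcal S$. Write $r=lm+jn$ with $l,j\ge0$.

Suppose $j\ge1$. Then $r-k\in\mathcal S$, which forces $k>n/2$ and $m<n/2$. One of the elements $r-n+im$ of $\mathcal S$, $i\geq0$, then falls in $J$, a contradiction.

So $r=lm$. Since $r-m\in\mathcal S$, we have $m>n/2>k$. The elements $(l-1)m+ik$ of $\mathcal S$, $0\le i\le l-1$, start below $J$, and their steps are too short to cross it. Hence the last one satisfies $(l-1)n\le r-n/2$, that is, $2lk\le n$. This is case (a).

It remains to exclude transcendental $u$. If (3) held for one such value, automorphisms of $\mathbb C$ would give it for all of them.

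Fix a closed path on $y^2=1+x^n$ avoiding the branch points and the points over $0$ and $\infty$. For small $u$ it defines a period $\Pi(u)$ of $\omega$, holomorphic in $u$. By Lemma 1 applied to $\omega/\rho$, the ratio $\Pi/\rho$ is purely imaginary on a dense set, so it is constant. Thus $\Pi$ is a polynomial of degree at most $r$.

Expanding in $u$, we see that for every $p>r$ all periods of $x^{pm-r-1}(1+x^n)^{-p-1/2}dx$ vanish. Its primitive is therefore algebraic, and Chebyshev's theorem gives $2(pm-r)/n\in\mathbb Z$. Two consecutive values of $p$ yield $n\mid2m$, so $n=2$, a contradiction. ∎

## 4 The Model with a Cosmological Constant

Now $\gamma_0=0$ or $\gamma_1=0$, that is, $r=0$ or $r=-m/2$. We distinguish the cases according to the discriminant $\Delta$ of $T$.

### 4.1 The case $\Delta\ne0$

**Proposition 6.** *If $r=0$, $n\ge3$ and the model is non-critical, then $t(a)$ is not elementary.*

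*Proof.* Suppose it is. The residues are $\pm1$, so Lemma 1 provides a function $h$ that vanishes at all branch points of $z^2=T$. Let $\infty_+$ be the point over $\infty$ where $z/x^{n/2}\to1$ if $n$ is even, and the unique point over $\infty$ if $n$ is odd.

Let $\theta$ be a root of $T$, and put $v=\theta^{n/2}$, with either sign for odd $n$. Since $u\theta^m=1+v^2$,

$$T(\theta\tau)=1-\tau^m+v^2(\tau^n-\tau^m).\tag{5}$$

Let $\tau_1\ge1$ be the largest real zero of (5). For $\tau>\tau_1$, let $z(\tau)$ be the continuous square root of (5) with $z/\tau^{n/2}\to v$.

If $v^2$ is not real, then (5) is never real for $\tau>1$, so $\operatorname{Re}z$ never vanishes. If $v^2$ is real, then $z/v>0$. In both cases $\operatorname{Re}(1/z)$ has the same sign as $\operatorname{Re}v$, where zero counts as a sign. Since

$$h(\infty_+)=\int_{\tau_1}^\infty\operatorname{Re}\frac1{z(\tau)}\,\frac{d\tau}\tau,$$

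**the sign of $\operatorname{Re}\theta^{n/2}$ equals that of $h(\infty_+)$ for every root $\theta$.**

This common sign is zero. For odd $n$, this holds because $\infty_+$ is a branch point. For even $n$, use

$$\log(1-uX^k+X^n)=-\sum_{N\ge1}\frac{X^N}N\sum_\theta\theta^N.$$

The power $X^{n/2}$ can occur on the left only if $k$ divides $n/2$, which means $k=1$. So $\sum\theta^{n/2}=0$ if $k>1$. Likewise $\sum\theta^{-n/2}=0$ if $m>1$. One of these applies because $n\ge3$, and a vanishing sum is incompatible with a common non-zero sign of the real parts.

Hence every root has $\theta^n<0$ and $u\theta^m=1+\theta^n$ real. The ratio of two roots then has real $m$-th and $n$-th powers, so it is real. All the roots therefore lie on one line through the origin.

But (5) is now negative for $\tau>1$, so each half of that line carries at most one root. This gives $n\le2$, a contradiction. ∎

### 4.2 The case $\Delta=0$

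We treat a wider range of $r$ than Theorem 2 requires, because it is needed in Section 5.

**Proposition 7.** *Let the model be critical, and let $s=-r\geq0$ with $2s\in\mathbb Z$. Then $t(a)$ is elementary if and only if*

$$(n,s)\in\big\{(2,0),\ (3,0),\ (4,0),\ (2,\tfrac12),\ (3,\tfrac12),\ (4,1)\big\}.$$

*Proof.* Let $f$ count how many of the two numbers $s$ and $n/2-s$ are integers. The cover $z^2=x^{-2s}T$ is branched at the $n-2$ simple roots, at $0$ if $s\notin\mathbb Z$, and at $\infty$ if $n/2-s\notin\mathbb Z$. So it has $n-f$ branch points.

Since $0\le s\le n/4$, the listed pairs are exactly those with $n-f\le2$. For them $Y$ is rational, and $t$ is elementary.

Suppose instead that $n-f>2$ and $t$ is elementary. All residues are real, so Lemma 1 provides $h$.

*Step 1: integration along rays.* Write $\zeta^{\lambda}=e^{2\pi i\lambda/n}$ and $\xi(\tau)=u\tau^m/(1+\tau^n)\in(0,1]$. On the ray $x=\zeta^j\tau$, with $1\le j\le n-1$, we have $T=(1+\tau^n)(1-\xi\zeta^{jm})\ne0$. Define

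$$M_j=\zeta^{js}\int_0^\infty\frac{\tau^{s-1}}{\sqrt{1+\tau^n}}\Big[(1-\xi\zeta^{jm})^{-1/2}-\epsilon\Big]d\tau,$$

with the principal square root. Here $\epsilon=0$ if $s>0$, and $\epsilon=1$ if $s=0$.

For $s>0$, $M_j$ is the integral of $\omega$ along a lift of the ray. If $s\in\mathbb Z$, the lift starts at the point where $x^sz\to1$. Otherwise it starts at a branch point. If $n/2-s\in\mathbb Z$, it ends at the point where $x^{s-n/2}z\to(-1)^j$. Otherwise it ends at a branch point. As $h$ is odd,

$$\operatorname{Re}M_j=A+(-1)^jB,\tag{6}$$

where $A$ and $B$ do not depend on $j$. Moreover, $A=0$ unless $s\in\mathbb Z$, and $B=0$ unless $n/2-s\in\mathbb Z$.

Equation (6) also holds for $s=0$. In that case $h-\log|x|$ has a limit at the common starting point, and the subtracted term is independent of $j$.

*Step 2: a finite Fourier expansion.* We use

$$(1-X)^{-1/2}=\frac1\pi\int_0^1\frac{d\sigma}{\sqrt{\sigma(1-\sigma)}\,(1-\sigma X)},\qquad\frac1{1-\eta v}=\sum_{p=0}^{n-1}\frac{\eta^p-\eta^n}{1-\eta^n}\,v^p,$$

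the second identity being valid for $v^n=1$, $v\ne1$. Let $\nu$ be the positive measure on $(0,1)$ obtained as the image of

$$\frac{\tau^{s-1}\,d\tau\,d\sigma}{\pi\sqrt{\sigma(1-\sigma)(1+\tau^n)}}$$

under $\eta=\sigma\xi(\tau)$. Then

$$M_j=\sum_{p=0}^{n-1}I_p\,\zeta^{j(s+pm)},\qquad I_p=\int_0^1\frac{\eta^p-\eta^n}{1-\eta^n}\,d\nu(\eta),\tag{7}$$

except that $I_0=0$ when $s=0$. The integrals converge because the integrand lies between $0$ and $\eta^p$. Leaving aside $I_0$ when $s=0$, the sequence $I_p$ is **strictly decreasing and strictly convex**.

*Step 3: the contradiction.* Define an involution $p\mapsto p^*$ of $\{0,\dots,n-1\}$ by $2s+(p+p^*)m\equiv0\pmod n$. It has $f$ fixed points. At these, $\zeta^{j(s+pm)}$ equals $1$ or $(-1)^j$, matching the terms allowed in (6). When $s=0$, the index $p=0$ is one of them.

Equations (6) and (7) therefore give

$$\sum_{p=0}^{n-1}\big(I_p+I_{p^*}-\kappa_p\big)\,\zeta^{jpm}=0\qquad(1\le j\le n-1),$$

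with constants $\kappa_p$ that vanish unless $p=p^*$. A polynomial of degree less than $n$ that vanishes at all $n$-th roots of unity except $1$ has equal coefficients. So $I_p+I_{p^*}$ takes the same value on all pairs with $p\ne p^*$.

Since $n-f>2$, there are at least two such pairs. Their sums $p+p^*$ are either equal or differ by $n$.

- If the sums are equal, one pair is nested inside the other, which contradicts strict convexity.
- If they differ by $n$, both members of one pair exceed both members of the other, which contradicts strict monotonicity. ∎

*Proof of Theorem 2.* Lemma 2 excludes incommensurable models. In a non-critical model, $r=-m/2$ is excluded by Section 2.1. For $r=0$, Proposition 6 leaves only $n=2$, where $Y$ is rational.

In a critical model, Proposition 7 leaves $n\le4$ when $r=0$, and $(m,n)=(1,2)$ or $(1,3)$ when $r=-m/2$. These are the stated types. ∎

### 4.3 Physical consequences

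**One fluid, curvature and $\Lambda$.** Take three space dimensions and $w\ne-1,-1/3$. Then $t(a)$ is elementary for all densities exactly when $w=1/3$ or $w=-2/3$. Otherwise it is elementary exactly when the model is critical and

$$w\in\Big\{-\tfrac73,\ -\tfrac53,\ -\tfrac43,\ -\tfrac56,\ -\tfrac79,\ -\tfrac59,\ -\tfrac12,\ -\tfrac19,\ 0,\ 1,\ \tfrac53\Big\}.$$

In $D$ space dimensions, $1+w$ is multiplied by $3/D$.

**Dust, radiation and $\Lambda$.** The model of [4] has type $(0,3,4)$. Its elliptic integrals reduce to elementary functions only when $27c_1^4=256c_0c_2^3$. For positive coefficients, with $b=(c_2/3c_0)^{1/4}$, the solution in that case is

$$\sqrt{c_0}\,(t-t_0)=\operatorname{arsinh}\frac{a-b}{\sqrt2\,b}+\frac1{\sqrt6}\operatorname{arsinh}\frac{\sqrt2\,(2b-a)}{a+b}.$$

**Conformal time.** Passing to conformal time replaces each $\gamma_i$ by $\gamma_i-2$. All three theorems thus apply to it, with curvature in the role of $\Lambda$.

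## 5 The Scale Factor in Closed Form

We use the following theorem of Srinivasan [12]. Let $E$ be a Liouvillian extension of a differential field $K_0$ of characteristic zero. Then every intermediate differential field $K\ne K_0$ contains an element outside $K_0$ that satisfies a linear homogeneous differential equation over $K_0$.

*Proof of Theorem 1.* Let $a(t)$ be Liouvillian, and let $K$ be the field generated over $\mathbb C$ by $H$ and the $a^{\gamma_i}$. It is closed under $d/dt$ and lies in a Liouvillian extension of $\mathbb C$. So $K$ contains a non-constant exponential polynomial in $t$.

Applying a suitable constant-coefficient operator, we find that $K$ contains $t$ or $e^{\lambda t}$ for some $\lambda\ne0$. This is the familiar alternative between exact and exponential type [15].

In either case $t(a)$ is elementary. By Lemma 2 and Corollary 5, the model is commensurable and $r$ is rational. Hence $K$ is algebraic over $\mathbb C(x)$.

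If $t\in K$, Proposition 4 gives case ii. The value $l=1$ is excluded because $c_1\ne0$.

If $e^{\lambda t}\in K$, then $\omega$ is a constant multiple of the logarithmic differential of an algebraic function. So it has at least one pole, all its poles are simple, and its residues have rational ratios. In particular $r\le0$.

- *Non-critical models.* The existence of a pole forces $r=0$. Proposition 6 then gives $n=2$, which is case i.

- *Critical models.* Continuation around $x=0$ multiplies $z$ by $e^{2\pi ir}$, so this number is a ratio of two residues over $x_0$. Hence $2r\in\mathbb Z$, and Proposition 7 applies. For $r=0$, the residues $1$ and $\sqrt{2/(mn)}$ must have a rational ratio. This fails for $n=3,4$, where $mn\in\{3,6,4,12\}$. The remaining pairs $(n,s)=(2,0),(2,\frac12),(3,\frac12),(4,1)$ give cases i and iii.

Conversely, in cases i and iii, $Y$ is rational and $\omega$ has exactly two poles, both simple. So $\omega$ is a multiple of $dG/G$ for a coordinate $G$ on $Y$, and $x$ is a rational function of some $e^{\lambda t}$. In case ii, $x$ is algebraic in $t$ by Proposition 4. In all cases $a\propto x^{-1/\delta}$ is elementary. ∎

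The first member of family ii contains radiation, a fluid with $w=2/3$, and stiff matter, with exponents $(4,5,6)$ and $3c_1^2=4c_0c_2$. Its solution is

$$t-t_0=\frac{2c_0a-3c_1}{4c_0^2}\sqrt{c_0a^2+c_1a+c_2}.$$

By contrast, the scale factor of the model with dust, radiation and $\Lambda$ is never Liouvillian, not even at the critical densities where $t(a)$ is elementary.

## 6 Conclusions

We have determined all three-component FRW universes whose scale factor can be written using algebraic functions, exponentials and quadratures. Without phantom matter, the exponents must be equally spaced. Either the lowest component is a cosmological constant, or the densities sit at a zero of a Legendre polynomial.

We have also determined all universes with a cosmological constant and two arbitrary further components in which $t(a)$ is elementary. This extends the analysis of [4] from dust and radiation to every pair of fluids. It also completes the classification of [7] by allowing curvature and $\Lambda$ together.

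Theorems 2 and 3 together give a three-component counterpart of Chebyshev's criterion: $t(a)$ is elementary for all densities exactly when the type is $(2l,2l+1,2l+2)$ with $l=0,1,2,\dots$

One question remains partly open. Without a cosmological constant, we have not decided whether $t(a)$ is elementary in the residual cases (a) and (b) of Theorem 3, or in all the critical models. These cases involve only algebraic values of $U$, and they do not affect Theorems 1 and 2.
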